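\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cT}{\mathcal{T}}
\newtheorem{result}{Result}

\begin{document}

\title{Stability and the Cauchy problem in $f(T,\mathcal{T})$ cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We obtain a necessary and sufficient condition for the linear stability of
regular flat cosmologies of $f(T,\mathcal{T})$ gravity, keeping all sixteen
vierbein components. The condition is $c_s^2\geq0$, with the sound speed given
in closed form. We then treat the full nonlinear equations for plane-symmetric
perturbations. Their Cauchy problem is well posed if $c_s^2>0$, whereas for
$c_s^2<0$ generic smooth data have no solution. Dust has identically vanishing
sound speed only in $f(T)$ gravity and in models linear in $T$. The latter are
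linearly stable, but we prove that they are nonlinearly ill-posed. Hence a
regular trace coupling cannot keep dust exactly cold and also have a
well-posed evolution. Both original models of the theory are ill-posed at the
parameter values for which they were reported to be stable. Finally, we give
an open class of models whose approach to de Sitter space is nonlinearly
stable against plane-symmetric perturbations for all future times.}

\maketitle

\section{Introduction}
\label{Introduction}

The accelerated expansion of the universe may be due to a new form of energy
or to a change in the law of gravity. One way to explore the second
possibility is to describe gravity by torsion, and to replace the torsion
scalar $T$ in the teleparallel Lagrangian by a function of it
\cite{Ferraro,Bengochea} (see \cite{Review} for a review). Another is to let
the Lagrangian depend on the trace $\cT$ of the energy-momentum tensor
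\cite{fRT}. Harko, Lobo, Otalora and Saridakis \cite{HLOS} combined the two
ideas in $f(T,\cT)$ gravity (see also \cite{Kiani}), and found a large variety
of accelerating solutions. The theory has since been used to reconstruct
expansion histories \cite{Momeni,Junior} and has been fitted to observations
\cite{Duchaniya}.

Such solutions are useful only if they are stable. In \cite{HLOS} this question
was studied with a diagonal perturbation of the vierbein. The resulting
conditions were too long for an analytical treatment. They were checked
numerically in two models, and were expected to hold for small deviations from
stable $f(T)$ models. However, it is known from $f(T)$ gravity that the local
Lorentz components of the vierbein must be perturbed too \cite{Zheng,Li,GK}.

The closest work to ours is that of Farrugia and Levi Said \cite{FS}, reviewed
in \cite{Review}. They included the scalar boost, and obtained the constraint
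that follows from the antisymmetric field equations. In a sub-horizon
approximation they found a term proportional to $k^2f_{\cT}$ in the growth
equation, as in $f(R,\cT)$ gravity \cite{Alvarenga}. To our knowledge, neither
an exact stability criterion nor any result on the nonlinear Cauchy problem of
$f(T,\cT)$ cosmology has been published. The nonlinear question matters,
because linear theory is known to miss part of the dynamics of modified
teleparallel gravity \cite{Ong,GK}.

In the present work we address both problems. We solve the linear stability
problem for an arbitrary analytic $f$ and an arbitrary barotropic fluid,
without a sub-horizon approximation. We then reduce the nonlinear
plane-symmetric equations, whose linearization contains every scalar Fourier
mode, to four first-order equations. This shows that the linear instability
persists in the exact theory. It also reveals a second instability, invisible
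at linear order, which leads to a no-go result for cold matter.

The paper is organized as follows. Section \ref{model} recalls the field
equations. Section \ref{linear} treats linear perturbations, and Section
\ref{nonlinear} nonlinear ones. In Section \ref{behavior} we examine the two
models of \cite{HLOS} and present a stable class. We conclude in Section
\ref{Conclusions}. Two longer estimates are given in the Appendix.

\section{$f(T,\mathcal{T})$ gravity and cosmology}
\label{model}

We use the conventions of \cite{HLOS}, with signature $(+,-,-,-)$ and
$8\pi G=1$. In terms of the Levi-Civita derivative, the contorsion is
$K^{\rho\mu}{}_{\alpha}=\eta^{AB}e_A^\rho\nabla_\alpha e_B^\mu$. With
$K^\mu=K^{\alpha\mu}{}_\alpha$, the superpotential and the torsion scalar are
\be
\label{ST}
2S_\alpha{}^{\rho\mu}=K^{\rho\mu}{}_\alpha-\delta^\rho_\alpha K^\mu
+\delta^\mu_\alpha K^\rho ,\qquad
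T=K^{\alpha\mu}{}_\beta K^{\beta}{}_{\mu\alpha}-K^\mu K_\mu .
\ee
The gravitational Lagrangian is $e\,[T+f(T,\cT)]/2$. Matter is a perfect fluid
with four-velocity $u^\mu$ and equation of state $p_m(\rho_m)$, so that
$\cT=\rho_m-3p_m$. We take $f$ and $p_m$ analytic, and write
$c_m^2=dp_m/d\rho_m$.

The field equations of \cite{HLOS}, which define the theory studied here, can
be written as
\be
\label{eom}
F\,G_\alpha{}^\rho+2S_\alpha{}^{\rho\mu}\partial_\mu F
=W u_\alpha u^\rho-P\,\delta_\alpha^\rho ,
\ee
where $G_\alpha{}^\rho$ is the Einstein tensor and
\be
\label{FWP}
F=1+f_T,\qquad W=(1+f_\cT)(\rho_m+p_m),\qquad P=p_m+\tfrac12(f-Tf_T).
\ee
The source has the form of a perfect fluid with energy density $E=W-P$. Note
the identity
\be
\label{dP}
dP+\tfrac12T\,dF=dp_m+\tfrac12f_\cT\,d\cT .
\ee
For the flat Friedmann-Robertson-Walker (FRW) vierbein ${\rm diag}(1,a,a,a)$
one has $T=-6H^2$, and Eq.~(\ref{eom}) gives
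\be
\label{Fried}
3FH^2=E,\qquad 2\frac{d}{dt}(FH)=-W .
\ee
Together with (\ref{dP}), these imply
\be
\label{balance}
\dot W+3HW=\dot p_m+\tfrac12f_\cT\dot\cT .
\ee
We consider backgrounds that are analytic in $t$, and we put
$\epsilon=W/(2FH^2)$.

As we will see, perturbations change the state $(\rho_m,T)$ at fixed $F$. Such
a change is proportional to
$(\delta\rho_m,\delta T)=(f_{TT},-(1-3c_m^2)f_{T\cT})$. By (\ref{FWP}) and
(\ref{dP}), the corresponding change of $E$ is
\be
\label{J}
J\equiv\frac{\partial(E,F)}{\partial(\rho_m,T)}
=\Big[1+\tfrac12(1+5c_m^2)f_\cT\Big]f_{TT}+(1-3c_m^2)(\rho_m+p_m)\Delta ,
\ee
where $\Delta=f_{TT}f_{\cT\cT}-f_{T\cT}^2$. We call a background
\emph{regular} at the times when $H$, $F$, $W$ and $J$ are non-zero, and we
assume regularity throughout. This leaves aside the models with constant $f_T$,
which are General Relativity with a modified equation of state.

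Near a regular background we may use $(E,F)$ as state variables. At fixed $F$,
\be
\label{state}
\delta\rho_m=\frac{f_{TT}}{J}\,\delta E,\qquad
\delta T=-\frac{(1-3c_m^2)f_{T\cT}}{J}\,\delta E,\qquad
\delta P=c_s^2\,\delta E ,
\ee
with
\be
\label{cs}
c_s^2\equiv\left(\frac{\partial P}{\partial E}\right)_F
=\Big[c_m^2+\tfrac12(1-3c_m^2)f_\cT\Big]\frac{f_{TT}}{J}.
\ee
For dust this becomes
\be
\label{csdust}
c_s^2=\frac{f_\cT f_{TT}}
{(2+f_\cT)f_{TT}+2\rho_m\left(f_{TT}f_{\cT\cT}-f_{T\cT}^2\right)} .
\ee

Other prescriptions for varying $\cT$ lead to other expressions for $W$ and $P$
\cite{FS,Fisher,Boehmer}. Results \ref{R1}--\ref{R3} below use only the form
(\ref{eom}), the regularity of the variables $(E,F)$, and the definition
$c_s^2=(\partial P/\partial E)_F$. The later results use (\ref{FWP}).

\section{Linear perturbations and stability analysis}
\label{linear}

\subsection{Matter and vierbein perturbations}

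We consider modes of wavenumber $k\neq0$. Since $H\neq0$, we can use the
spatially flat gauge,
\be
ds^2=(1+2A)dt^2-a^2(\delta_{ij}+h_{ij})(dx^i+N^idt)(dx^j+N^jdt),\qquad
N^i=\frac{\partial_iB}{a^2}+N^i_\perp ,
\ee
with $N^i_\perp$ transverse and $h_{ij}$ transverse and traceless. Let
$\hat e_A$ be the frame made of the unit normal to the slices and the symmetric
spatial triad. The general vierbein is
$e_A=\hat e_A+\lambda_A{}^B\hat e_B$, with $\lambda^{AB}$ antisymmetric. We
split the boost as $\lambda^{0i}=\partial_i\chi/a+w^i_\perp$.

In the frame $\hat e_A$, the Lorentz perturbation adds
$\partial_\alpha\lambda^{AB}$ to $K^{AB}{}_\alpha$. Hence, to first order,
$K^{li}{}_l=\partial_l\lambda^{li}/a$ and $K^{i0}{}_j=-\Theta_{ij}$, where
\be
\Theta_{ij}=H(1-A)\delta_{ij}-\partial_{(i}N^{j)}+\tfrac12\dot h_{ij}
+\frac1a\,\partial_j\lambda^{0i},\qquad \Theta=\Theta_{ii}.
\ee
Equation (\ref{ST}) then gives $\delta T=-4H\delta\Theta$, that is
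\be
\label{dT}
\delta T=4H\left[3HA+\frac{\nabla^2(B-\chi)}{a^2}\right].
\ee
It also gives the frame components of
$X_\alpha{}^\rho=2S_\alpha{}^{\rho\mu}\partial_\mu F$:
\be
X_0{}^0=0,\quad X_i{}^0=-\frac{2H}{a}\partial_i\delta F,\quad
X_0{}^i=\frac{\dot F}{a}\partial_l\lambda^{li},\quad
X_j{}^i=(1-A)(\Theta\delta_{ij}-\Theta_{ij})\,\partial_tF .
\ee

All other terms in (\ref{eom}) are symmetric, so $X_{AB}$ must be symmetric.
Its spatial part gives $\dot Fw^i_\perp=0$, and its mixed part gives
$2H\partial_i\delta F=\dot F\partial_l\lambda^{li}$. The divergence of the last
equation yields
\be
\label{dF}
\delta F=0 ,
\ee
and then $\dot F\partial_l\lambda^{li}=0$. Equation (\ref{dF}) is the
constraint of \cite{Zheng,FS}, written in the flat gauge. It makes the
relations (\ref{state}) applicable. As in $f(T)$ gravity \cite{GK}, the only
Lorentz perturbation left in the equations is $\chi$.

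The vector and tensor parts of the spatial equations are
\be
\label{VT}
\frac{d}{dt}\big(a^3FN^i_\perp\big)=0,\qquad
\ddot h_{ij}+\Big(3H+\frac{\dot F}{F}\Big)\dot h_{ij}+\frac{k^2}{a^2}h_{ij}=0 ,
\ee
and the momentum constraint fixes the vortical velocity in terms of
$N^i_\perp$.

In the scalar sector we write the frame components of the momentum as
$Wu_i=\partial_iq/a$. The Einstein tensor has the standard components
\begin{gather}
G_0{}^0=3H^2(1-2A)-2H\frac{\nabla^2B}{a^2},\qquad
G_i{}^0=\frac{2H}{a}\partial_iA,\nonumber\\
G_j{}^i=\big[(2\dot H+3H^2)(1-2A)-2H\dot A\big]\delta_{ij}
+\frac{1}{a^2}(\partial_i\partial_j-\delta_{ij}\nabla^2)(A+\dot B+HB).
\end{gather}
Thus the remaining field equations are
\begin{align}
2FHA&=q, & 2FH\,\frac{\nabla^2B}{a^2}&=-\delta E-3Hq,\label{con}\\
2FH\dot A-2PA&=\delta P, & F(A+\dot B+HB)&=\dot F(\chi-B).\label{evo}
\end{align}
Equations (\ref{con}) and (\ref{dT}) determine $A$, $B$ and $\chi$
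algebraically. We insert them in (\ref{evo}) and use (\ref{Fried}) and
(\ref{state}). The whole scalar sector is then equivalent to
\begin{align}
&\dot q+(3-\epsilon)Hq=c_s^2\,\delta E,\label{m1}\\
&\delta\dot E+(3+3c_s^2+\epsilon-\kappa)H\,\delta E=-\Omega^2q,\label{m2}
\end{align}
at all wavelengths, where
\be
\label{kappa}
\Omega^2=\frac{k^2}{a^2}+3\epsilon H^2,\qquad
\kappa=\frac{\dot F}{2H}\left(\frac{\partial T}{\partial E}\right)_F .
\ee

We can now compare with earlier work. The diagonal Newtonian-gauge vierbein of
\cite{HLOS} has $\Theta_{ij}\propto\delta_{ij}$, that is $\chi=B$. By
(\ref{dT}) this imposes $\delta T=6Hq/F$, an extra linear relation between $q$
and $\delta E$. That ansatz therefore misses the general solution. Ref.~\cite{FS}
uses $W=(1-f_\cT)\rho_m$ for dust. With this choice and $f_{T\cT}=0$ one finds
$c_s^2=f_\cT/(2-3f_\cT-2\rho_mf_{\cT\cT})$, which is, up to sign, the coefficient
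of $k^2/a^2$ in their growth equation. The dependence on $f_{T\cT}$, which is
the actual coupling of torsion to matter, is absent from their coefficient.

\subsection{Stability analysis}

Growth at a bounded rate, such as the Jeans instability, is acceptable. What
must be excluded is a gradient instability, which prevents smooth data from
having a smooth evolution. We thus call a background \emph{linearly stable} on
a compact time interval if the amplification of the metric and matter
perturbations between any two times is bounded by a power of $k$ as
$k\to\infty$. The modes (\ref{VT}) always meet this requirement.

For the scalar modes, let $I>0$ solve
$\dot I=(3+3c_s^2+\epsilon-\kappa)HI$, and define $Q=a^3|FH|q$,
$Z=I\delta E$ and $m=a^3|FH|/I>0$. Equations (\ref{m1}) and (\ref{m2}) become
\be
\dot Q=mc_s^2Z,\qquad \dot Z=-\Omega^2Q/m .
\ee
It suffices to consider real solutions, and $k$ so large that $\Omega$ is
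comparable to $k$.

Suppose first that $c_s^2<0$ on a subinterval, and start there with $Q>0>Z$.
These signs are preserved, and
\be
\frac{d}{dt}(-QZ)=m|c_s^2|Z^2+\frac{\Omega^2Q^2}{m}\geq2|c_s|\,\Omega\,(-QZ).
\ee
Hence the amplification is exponential in $k$.

Suppose next that $c_s^2\geq0$ throughout. To allow for zeros of $c_s^2$ we use
a regularized energy, as in \cite{CJS}:
\be
\mathcal E=\frac{\Omega^2Q^2}{m}+m\,(c_s^2+k^{-2})Z^2 .
\ee
The cross term in $\dot{\mathcal E}$ is $-2\Omega^2k^{-2}QZ$, whose modulus is
at most $(\Omega/k)\mathcal E$. Therefore
\be
|\dot{\mathcal E}|\leq\left[C+\frac{|dc_s^2/dt|}{c_s^2+k^{-2}}\right]\mathcal E ,
\ee
with $C$ independent of $k$. Being analytic, $c_s^2$ has finitely many
intervals of monotonicity. On each of them the integral of the fraction is at
most $\ln(1+k^2\max c_s^2)$. Thus $\mathcal E$ grows at most by a power of $k$,
and we have proved the following.

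\begin{result}
\label{R1}
A regular flat FRW solution is linearly stable on a compact time interval if
and only if the sound speed (\ref{cs}) satisfies $c_s^2\geq0$ on that interval.
\end{result}

\section{Nonlinear perturbations and the Cauchy problem}
\label{nonlinear}

\subsection{Exact plane-symmetric equations}

Consider a vierbein for which $e^0$ and $e^1$ are arbitrary one-forms on the
$(t,x)$ plane, while $e^2=r\,dy$ and $e^3=r\,dz$ with $r=r(t,x)$. Near a
regular FRW solution the gradient of $r$ is timelike. We can then choose
coordinates in which $r$ is the background scale factor $a(t)$ and
\be
ds^2=N^2(t,x)\,dt^2-b^2(t,x)\,dx^2-a^2(t)(dy^2+dz^2).
\ee
The vierbein is the diagonal one, boosted along $x$ with rapidity $\eta(t,x)$.
We keep the notation $H=\dot a/a$, denote other background values by a bar, and
define
\be
\theta_\perp=\frac HN,\qquad \theta_\parallel=\frac{\dot b}{Nb},\qquad
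\Theta_\parallel=\theta_\parallel+\frac{\eta_x}{b}.
\ee

In the diagonal frame, the non-zero independent components of the contorsion
are $K^{10}{}_1=-\Theta_\parallel$, $K^{20}{}_2=K^{30}{}_3=-\theta_\perp$ and
$K^{10}{}_0$. Equation (\ref{ST}) gives exactly
\be
\label{Texact}
T=-2\theta_\perp^2-4\theta_\perp\Theta_\parallel,\qquad
X_1{}^0=-2\theta_\perp F_x/b,\qquad X_0{}^1=0 .
\ee
The antisymmetric field equation is therefore $F=F(t)$. This function is fixed
by the boundary condition. We take it to be the background one, as it must be
for a perturbation that dies off at spatial infinity. The first relation in
(\ref{Texact}) then serves only to determine $\eta_x$ from the state function
$T(E,F)$.

Let $V$ be the velocity of the fluid relative to the slices, and set
\be
\sigma=\frac{W}{1-V^2},\qquad \mu=\sigma-P,\qquad j=\sigma V,\qquad
s=\sigma V^2+P .
\ee
The map $(E,V)\mapsto(\mu,j)$ has Jacobian $W\neq0$ at $V=0$. Near the
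background, $s$, $P$ and $T$ are thus analytic functions of $(t,\mu,j)$, and
\be
\label{sder}
s_\mu=c_s^2,\qquad s_j=0\qquad\text{at } j=0 .
\ee
We also introduce $Y=F\theta_\perp$, so that $N=FH/Y$, and
$L=N\mu/(2Y)-H/2$. The Einstein tensor is
\begin{gather}
G_0{}^0=\theta_\perp^2+2\theta_\perp\theta_\parallel,\qquad
G_1{}^0=-\frac2b\,\partial_x\theta_\perp,\qquad
G_1{}^1=\frac{2\dot\theta_\perp}{N}+3\theta_\perp^2,\nonumber\\
G_2{}^2=\frac{\dot\theta_\perp+\dot\theta_\parallel}{N}+\theta_\perp^2
+\theta_\perp\theta_\parallel+\theta_\parallel^2
-\frac{1}{Nb}\Big(\frac{N_x}{b}\Big)_x .
\end{gather}
The $00$ and $11$ components of (\ref{eom}) read
\be
\label{ode}
\dot b=Lb,\qquad \dot Y=-\tfrac12(Ns+3HY),
\ee
while the $10$ and $22$ components are
\be
\label{CE}
\mathcal C\equiv2Y_x-bj=0,\qquad
\mathcal G\equiv FG_2{}^2+\frac{\dot F}{N}(\theta_\perp+\Theta_\parallel)+P=0 .
\ee

We now replace (\ref{CE}) by two fluid equations. Differentiating
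$b\mu=Yb(\theta_\perp+2\theta_\parallel)$, and using (\ref{Texact}),
(\ref{ode}) and $\mathcal C=0$, we obtain
\be
\partial_t(b\mu)+(Nj)_x+N_xj+2Hb(\mu+P)+\dot bs-\tfrac12bT\dot F
=2Hb\,\mathcal G .
\ee
Since $\mathcal C=0$ gives $N_x=-Nbj/(2Y)$, the equation $\mathcal G=0$ is
equivalent to the first of
\begin{align}
\dot\mu+\frac Nb\,j_x&=\frac{Nj^2}{Y}-2H(\mu+P)-L(\mu+s)+\tfrac12T\dot F,
\label{fl1}\\
\partial_tj+\frac Nb\,s_x&=\left[\frac{N(s-\mu)}{2Y}-H\right]j .
\label{fl2}
\end{align}
Furthermore, let $\mathcal R$ be the left side of (\ref{fl2}) minus its right
side. Equations (\ref{ode}) alone imply
\be
\dot{\mathcal C}=\left(\frac{Ns}{2Y}-\frac{3H}{2}\right)\mathcal C
-b\,\mathcal R .
\ee
Thus $\mathcal C\equiv0$ implies (\ref{fl2}), and conversely (\ref{fl2})
propagates the constraint. The full field equations are therefore equivalent to
(\ref{ode}), (\ref{fl1}) and (\ref{fl2}) for $(\mu,j,Y,b)$, with
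$\mathcal C=0$ imposed at the initial time $t_0$. As a check, linearizing them
with $j=-q_x/a$ reproduces (\ref{m1}) and (\ref{m2}).

\subsection{The case $c_s^2\neq0$}

The only spatial derivatives in the system act on $(\mu,j)$, through the matrix
\be
\frac Nb\begin{pmatrix}0&1\\ s_\mu&s_j\end{pmatrix}.
\ee
It is symmetrized by ${\rm diag}(s_\mu,1)$, which by (\ref{sder}) is positive
near a background with $c_s^2>0$. For a symmetrizable hyperbolic system on the
line, data in the Sobolev space $\mathsf H^\ell$, $\ell\geq2$, have a unique
local solution. It depends continuously on the data, and it can be continued as
long as it stays bounded in $C^1$ with values in a compact subset of the
hyperbolic region \cite{Kato,Majda}. This gives our second result.

\begin{result}
\label{R2}
Let the background be regular with $c_s^2>0$ on $[t_0,t_1]$, and let
$\ell\geq3$. Every plane-symmetric perturbation that is small in
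$\mathsf H^\ell(\mathbb R)$ and satisfies $\mathcal C=0$ has a unique nonlinear
evolution $(\mu,j,Y,b)$ on $[t_0,t_1]$, which depends continuously on the data.
\end{result}

In the opposite case, we solve (\ref{fl2}) for $\mu_x$ and (\ref{fl1}) for
$\dot\mu$, and equate the mixed derivatives. We find
\be
\label{elliptic}
j_{tt}+\frac Nb\,s_j\,j_{tx}-\frac{N^2}{b^2}\,s_\mu\,j_{xx}=r_1 ,
\ee
where $r_1$ is an analytic function of $t$, the unknowns and their first
derivatives. For $c_s^2<0$ and small $j$ this equation is elliptic. Its
solutions cannot have freely chosen Cauchy data, by a mechanism that goes back
to Hadamard (see \cite{Metivier} for nonlinear systems).

To state this precisely, let $\mathcal D$ be the Fr\'echet space of smooth
functions supported in $[-1,1]$. For small $\varphi\in\mathcal D$, the data
\be
\label{data1}
\mu=\bar E+\varphi(x),\qquad j=0,\qquad Y=\bar Y,\qquad b=a
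\ee
satisfy the constraint. We say that data \emph{have no solution} if there is no
$C^2$ plane-symmetric solution on any rectangle $[t_0,t_0+d]\times[-d,d]$ with
$d>0$. We call the theory \emph{ill-posed} at $t_0$ if there are compactly
supported perturbations, arbitrarily small in $C^\infty$, that satisfy the
constraint and have no solution. The word \emph{generic} means outside a
countable union of nowhere dense sets. In Appendix \ref{appA} we prove the
following.

\begin{result}
\label{R3}
Among the small data (\ref{data1}) for which $c_s^2<0$ at $x=0$, generic ones
have no solution. In particular, the theory is ill-posed at $t_0$ if
$c_s^2(E,F(t_0))<0$ for $E=\bar E(t_0)$, or for values of $E$ arbitrarily close
to it.
\end{result}

Note that a solution uniquely determined by plane-symmetric data would share
their symmetry. Hence allowing solutions without symmetry cannot restore both
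existence and uniqueness.

\subsection{Cold dust}
\label{cold}

We now take $p_m=0$, and ask whether the dust can be cold, with $c_s^2=0$, as
in the standard cosmological model. Suppose first that this holds for all
states near the background. By (\ref{csdust}) and analyticity, either
$f_\cT\equiv0$, which is $f(T)$ gravity, or
\be
\label{lin}
f=T\,g_1(\cT)+g_0(\cT),
\ee
where regularity requires $g_1'\neq0$. Both classes are linearly stable by
Result \ref{R1}.

In both classes $P$ depends only on $F$, and hence only on $t$. Put
$\Sigma=\dot P+T\dot F/2$, which equals $f_\cT\dot\rho_m/2$ by (\ref{dP}), and
$\tau=1/\sigma$. In $f(T)$ gravity $\Sigma=0$. In the class (\ref{lin}), the
relation $F=1+g_1(\rho_m)$ makes $\rho_m$ a function of $t$ alone, and
$f_\cT=W/\rho_m-1$ gives
\be
\label{Sigma}
\tau\Sigma=\frac{\dot\rho_m}{2}\left(\frac{1-V^2}{\rho_m}-\tau\right).
\ee

Let $\xi$ be the comoving coordinate that equals $x$ at $t_0$. Let
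$D=\partial_t+(NV/b)\partial_x$ be the time derivative at fixed $\xi$, and
$M=\sigma b\,x_\xi$. Equation (\ref{fl1}) reads
$D\sigma+(N/b)\sigma V_x=\Gamma\sigma$, with
\be
\Gamma=\tau\Sigma+\frac{NV^2}{Y\tau}-2H-L(1+V^2).
\ee
Subtracting $V$ times this equation from (\ref{fl2}), and using (\ref{ode}) and
$\mathcal C=0$, we arrive at
\begin{align}
DY&=-\tfrac12(NP+3HY), &
DV&=V(1-V^2)\Big(\frac{NP}{2Y}+\frac H2\Big)-V\tau\Sigma,\label{L1}\\
D\tau&=\frac NM\,V_\xi-\Gamma\tau, &
DM&=M\Big(\Gamma+L-\frac{NV^2}{2Y\tau}\Big).\label{L2}
\end{align}
The constraint becomes $2Y_\xi=MV$. It is preserved, since both sides obey
$D(\cdot)=[NP/(2Y)-3H/2](\cdot)$.

If $\Sigma=0$ the system is triangular. We integrate ordinary differential
equations first for $Y$, then for $V$, and then for $(\tau,M)$. Finally,
$x(t,\xi)$ follows from the linear transport equation $Dx=NVx_\xi/(M\tau)$.
Hence in $f(T)$ gravity all small smooth data have a unique local solution.

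In the class (\ref{lin}), instead, $DV$ contains the term
$\dot\rho_mV\tau/2$. Differentiating once more gives
\be
\label{heat}
D^2V-\frac{\dot\rho_mNV}{2M}\,V_\xi=r_2(t,Y,V,\tau,M),
\ee
with $r_2$ analytic. Wherever $\dot\rho_mV\neq0$, this is a heat equation with
the roles of space and time exchanged. With frozen coefficients its modes grow
at a rate proportional to $\sqrt{|\dot\rho_mVk|}$. The responsible term is
quadratic in $V$, which is why linear theory misses it.

To turn this into a proof of ill-posedness, fix a small $V_0\in\mathcal D$ with
zero integral and $V_0(0)\neq0$. The data
\be
\label{data2}
V=V_0,\qquad \tau=\bar\tau+\varphi,\qquad b=\frac{a\tau}{\bar\tau},\qquad
Y=\bar Y+\frac{a}{2\bar\tau}\int_{-\infty}^xV_0\,dx'
\ee
have $M=a/\bar\tau$, satisfy the constraint, and agree with the background for
$|x|\geq1$. We show in Appendix \ref{appA} that, if $\dot\rho_m(t_0)\neq0$, they
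have no solution for generic small $\varphi\in\mathcal D$.

It remains to consider the weaker requirement that $c_s^2$ vanish only along
the background trajectory. By analyticity, either $f_{TT}$ or $f_\cT$ vanishes
along the whole trajectory. If $f_{TT}$ does, (\ref{state}) gives
$\delta\rho_m=0$ on flat slices for every mode, so the dust does not cluster.

Otherwise $f_\cT=0$ on the trajectory. Then $W=\rho_m$, and (\ref{balance})
gives $\dot\rho_m=-3H\rho_m$. Since
$(\partial f_\cT/\partial E)_F=\Delta/J$, we have there
\be
\left(\frac{\partial c_s^2}{\partial E}\right)_F=\frac{\Delta f_{TT}}{2J^2}.
\ee
If $\Delta$ does not vanish identically on the trajectory, then at all but
isolated times $c_s^2$ is negative at arbitrarily close states. Result \ref{R3}
then applies.

Finally, let both $f_\cT$ and $\Delta$ vanish on the trajectory. The identity
\be
\Delta\,\dot\rho_m=f_{TT}\frac{df_\cT}{dt}-f_{T\cT}\dot F
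\ee
gives $f_{T\cT}\dot F=0$. Hence $\kappa=0$, and $J=f_{TT}$ gives
$\delta\rho_m=\delta E$. Moreover $\dot T\neq0$. Indeed, $\dot T=0$ would give
$\dot F^2=f_{T\cT}\dot\rho_m\dot F=0$, and then $W=0$ by (\ref{Fried}). So $f$
restricted to the trajectory is a function $f_0(T)$, and $f_0'=f_T$ because
$f_\cT=0$. Equations (\ref{Fried}), (\ref{VT}), (\ref{con}), (\ref{m1}) and
(\ref{m2}) are then those of the model $f_0(T)$. We summarize these findings.

\begin{result}
\label{R4}
Consider a regular flat FRW solution with dust.

(a) If $c_s^2=0$ for all nearby states, then either $f=f(T)$, or $f$ has the
form (\ref{lin}) and the theory is ill-posed at every time with
$\dot\rho_m\neq0$.

(b) If $c_s^2=0$ along the solution, then at least one of the following holds:
the dust does not cluster at linear order; the theory is ill-posed at all but
isolated times; or the background and the linear perturbations of the metric and
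the matter are those of an $f(T)$ model.
\end{result}

\section{Cosmological behavior}
\label{behavior}

We now apply these results to dust universes, starting with the two models
proposed in \cite{HLOS}.

\subsection{Model A: $f(T,\mathcal{T})=\alpha T^n\mathcal{T}+\Lambda$}

Here $\alpha$ and $n$ are non-zero. With $\nu=\alpha T^n$ we have $f_\cT=\nu$,
$f_{TT}=n(n-1)\nu\rho_m/T^2$ and $\Delta=-n^2\nu^2/T^2$. The Friedmann equation
and the sound speed become
\be
\label{A}
3H^2+\frac\Lambda2=\Big[1+\Big(n+\frac12\Big)\nu\Big]\rho_m,\qquad
c_s^2=\frac{(n-1)\,\nu}{2(n-1)-(n+1)\,\nu}.
\ee

\subsubsection{The case $n=1$}

This model belongs to the class (\ref{lin}), so it is linearly stable. Suppose
that $\dot\rho_m=0$ at some regular time. Then $\dot F=0$, and $\dot H\neq0$ by
(\ref{Fried}). The first relation in (\ref{A}) and its time derivative then
force $\alpha\Lambda=-2/3$. For every other value of $\alpha\Lambda$, Result
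\ref{R4} shows that the model is ill-posed at all regular times. This covers
the five parameter choices reported as stable in \cite{HLOS}, which have
$\alpha\Lambda>0$.

\subsubsection{The case $n\neq1$}

For $n>1$ the model is linearly stable exactly when
\be
0<\alpha T^n<\frac{2(n-1)}{n+1},
\ee
and it is ill-posed at all other regular times. In particular, the examples of
\cite{HLOS} with $n=2,4$ and $\alpha<0$ are never stable. For $|\nu|\to\infty$
we have $c_s^2\to-(n-1)/(n+1)$. Thus every model with $n>1$ is unstable at large
enough $H$, whatever the value of $\alpha$.

For $n\leq-1$, the first relation in (\ref{A}) gives $\nu<0$ whenever
$0<\rho_m<3H^2+\Lambda/2$, and the second then gives $c_s^2<0$. The best fits
to observations found in \cite{Duchaniya} have $n<-1$, $\Lambda>0$ and
$\Omega_{m0}<1$. They are therefore ill-posed at the present epoch.

\subsection{Model B: $f(T,\mathcal{T})=\alpha\mathcal{T}+\gamma T^2$}

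For any $f=f_0(T)+\alpha\cT$ with $f_0''\neq0$ we have $\Delta=0$, and so
\be
\label{B}
c_s^2=\frac{\alpha}{2+\alpha}.
\ee
Model B with $\gamma\neq0$ is thus linearly unstable and ill-posed for
$-2<\alpha<0$. This range contains the value $\alpha=-0.15$ reported as stable
in \cite{HLOS}. It also contains the whole interval $-2<\alpha<-1/2$ in which
that work found eternal power-law acceleration. Moreover, Eq.~(\ref{B}) shows
that an arbitrarily small trace coupling can destabilize a stable $f(T)$ model.

\subsection{A stable class with a de Sitter future}
\label{dS}

Stable accelerating models do exist if the dust is allowed a positive sound
speed. Suppose that $T_*=-6H_*^2$, with $H_*>0$, solves the Friedmann equation
at $\rho_m=0$. Suppose also that $f$ is analytic near $(T_*,0)$, and that at
this point
\be
\label{class}
F>0,\qquad f_{TT}\neq0,\qquad F+2Tf_{TT}\neq0,\qquad 0<f_\cT<1 .
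\ee
These conditions are open. They hold, for instance, for
$f=\Lambda+\alpha\cT+\gamma T^2$ with $\Lambda<0$, $0<\alpha<1$ and small
$\gamma\neq0$.

The $T$-derivative of $E+TF/2$ at this point is $(F+2Tf_{TT})/2$. The Friedmann
equation $E+TF/2=0$ therefore makes $H$ an analytic function of $\bar\rho_m$
near $\bar\rho_m=0$. Equation (\ref{balance}) gives
\be
\dot{\bar\rho}_m=-3H_*(1+c_*^2)\,\bar\rho_m+O(\bar\rho_m^2),\qquad
c_*^2=\frac{f_\cT}{2+f_\cT}\bigg|_{(T_*,0)}\in\Big(0,\frac13\Big),
\ee
so the background approaches de Sitter space exponentially. This is the range
of sound speeds for which Rodnianski and Speck proved future stability in
General Relativity \cite{RS}. The same mechanism, the damping of velocities by
the expansion, operates here. The estimates of Appendix \ref{appB} give the
following.

\begin{result}
\label{R5}
Assume (\ref{class}), and let $\bar\rho_m(t_0)>0$ be small enough. Let
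$U=\big(\ln(W/\bar W),V,\ln N,\ln(b/a)\big)$ be a smooth plane-symmetric
perturbation that satisfies the constraint and is sufficiently small in
$\mathsf H^2(\mathbb R)$ at $t_0$. Then the nonlinear solution exists for all
$t\geq t_0$, and $\|U(t)\|_{\mathsf H^2}\leq C\|U(t_0)\|_{\mathsf H^2}$ with $C$
independent of $t$. Moreover, $V$ and $N-1$ decay exponentially, and
$\theta_\perp,\theta_\parallel\to H_*$ uniformly in $x$.
\end{result}

By Result \ref{R2}, and for data small in $\mathsf H^3$, the initial time can be
moved back through any regular era with $c_s^2>0$.

\section{Conclusions}
\label{Conclusions}

We have shown that the linear stability of a regular flat $f(T,\cT)$ cosmology
is decided by one quantity, the sound speed of the effective fluid at fixed
$f_T$. The condition $c_s^2\geq0$ is necessary and sufficient, and it involves
only the first and second derivatives of $f$. In the exact plane-symmetric
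equations, a positive $c_s^2$ gives a well-posed evolution, while a negative one
leaves generic data without any solution.

The borderline case of cold dust is where linear theory is misleading. Models
linear in $T$ pass the linear test and are nevertheless ill-posed. If dust is
cold along the background, clusters, and has a well-posed evolution, then the
background and the linear perturbations are those of $f(T)$ gravity. For
well-posed models with clustering dust, an observable trace coupling thus comes
with a positive sound speed (\ref{csdust}). Comparisons with growth data should
use (\ref{m1}) and (\ref{m2}), which contain the associated Jeans scale.

The scope of these results is as follows. They concern flat backgrounds and a
single barotropic fluid, and Results \ref{R4} and \ref{R5} are specific to the
field equations of \cite{HLOS}. We have worked with field equations rather than
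with a quadratic action, so we make no claim about ghosts. The negative results
exclude the models to which they apply. The positive nonlinear results, on the
other hand, are proved only in plane symmetry. They do not settle the strong
coupling problem inherited from $f(T)$ gravity \cite{Ong,GK}, and the stability
of the class (\ref{class}) without symmetry remains to be studied.

\appendix

\section{Non-existence of solutions}
\label{appA}

We use the local boundary Schauder estimates, in the following form
(\cite{GT}, Chapter 6, and \cite{LSU}, Chapter IV). Let $l>0$ be non-integer.
Consider a classical solution of a linear, uniformly elliptic second-order
equation on a rectangle, with coefficients and source in the H\"older space
$C^l$ and smooth Dirichlet data on one side. Then the solution is in $C^{l+2}$
on any smaller rectangle that touches only that side. Its norm there is bounded
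in terms of its supremum, the norms of the coefficients and data, the
ellipticity constant and the two rectangles. The same holds for a uniformly
parabolic equation with Dirichlet data on a lateral side, in the parabolic
H\"older spaces $C^l_{\rm par}$, where a derivative in the evolution variable
counts twice.

For each positive integer $p$, let $\mathcal S_p$ be the set of
$\varphi\in\mathcal D$ whose data have a solution with the following
properties. It is defined on the rectangle with $d=1/p$, and its $C^2$ norm is
at most $p$. Its values stay at distance at least $1/p$ from the complement of
the open set where the coefficients are analytic and (\ref{elliptic}) is
elliptic, or respectively (\ref{heat}) is parabolic. By continuity, every
$\varphi$ under consideration that has a $C^2$ solution lies in some
$\mathcal S_p$. We claim that
\be
\label{bound}
|\varphi^{(\ell)}(0)|\leq C(\ell,p)\qquad
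\text{for all }\ell\text{ and all }\varphi\in\mathcal S_p .
\ee

Consider first the data (\ref{data1}). The coefficients and the source of
(\ref{elliptic}) are bounded in $C^1$, and $j=0$ at $t=t_0$. Hence $j$ is
bounded in $C^{5/2}$ on a smaller rectangle. Since $s_\mu\neq0$, Eqs.~(\ref{fl1})
and (\ref{fl2}) express both derivatives of $\mu$ through those of $j$, so $\mu$
is bounded in $C^{5/2}$. So are $Y$ and $b$, which solve the ordinary
differential equations (\ref{ode}) with constant data. In the same way, if all
unknowns are bounded in $C^l$, then $r_1$ is bounded in $C^{l-1}$, and all
unknowns are bounded in $C^{l+1}$ on a smaller rectangle. Iterating, and
restricting $\mu$ to $t=t_0$, proves (\ref{bound}).

Consider next the data (\ref{data2}), with $V_0$ fixed. We work on a rectangle
in $(t,\xi)$ whose size depends only on $p$. Equation (\ref{heat}) is uniformly
parabolic there, with $\xi$ or $-\xi$ as the evolution variable. The line
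$t=t_0$ is a lateral side, with Dirichlet data $V_0$. The function $Y$ is smooth
and independent of $\varphi$, by the first equation in (\ref{L1}).

Suppose that $V$, $\tau$ and $M$ are bounded in $C^l_{\rm par}$, which is true
for $l=1/2$. Then $V$ is bounded in $C^{l+2}_{\rm par}$ on a smaller rectangle.
Since $\dot\rho_mV\neq0$, Eqs.~(\ref{L1}) and (\ref{Sigma}) give $\tau$ as an
analytic function of $(t,Y,V,DV)$. So $\tau$ is bounded in
$C^{l+1}_{\rm par}$. By (\ref{L2}), $\ln|M|$ is a constant plus the $t$-integral
of an analytic function of $(t,Y,V,\tau)$, so $M$ is bounded in
$C^{l+1}_{\rm par}$ too. Iterating, and restricting $\tau$ to $t=t_0$, proves
(\ref{bound}) again.

For fixed $p$, the inequalities (\ref{bound}) define a closed subset of
$\mathcal D$. It has empty interior, because a basic neighborhood in
$\mathcal D$ restricts only finitely many derivatives. Thus each $\mathcal S_p$
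is nowhere dense, and generic data have no solution. By Baire's theorem such
data occur in every non-empty open set of the $\varphi$ under consideration.
This completes the proofs of Results \ref{R3} and \ref{R4}.

\section{Late-time estimates}
\label{appB}

Under (\ref{class}), $(W,F)$ are analytic state variables near $(T_*,0)$,
including at $W=0$. In these variables $P_W=c_s^2/(1+c_s^2)$. By (\ref{dP}) and
$\rho_m=W/(1+f_\cT)$, the quotient $(P_F+T/2)/W$ is analytic too. Write
$U=(\omega,V,\upsilon,\beta)$ and $g=1/(1-V^2)$. Dividing (\ref{fl1}) and
(\ref{fl2}) by $W$, we obtain the system
\begin{gather}
(g-P_W)\frac{\dot W}{W}+\dot g+\frac Nb\big[gV\omega_x+(gV)_x\big]
=\frac{NWg^2V^2}{Y}-2Hg-Lg(1+V^2)+\frac{P_F+T/2}{W}\dot F,\nonumber\\
\partial_t(gV)+gV\frac{\dot W}{W}+\frac Nb\big[(gV^2+P_W)\omega_x+(gV^2)_x\big]
=\Big[\frac{N(s-\mu)}{2Y}-H\Big]gV,\nonumber\\
\dot\upsilon=\frac{N^2s}{2FH}+\Big(\frac32-\epsilon\Big)H,\qquad
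\dot\beta=L-H .
\end{gather}
The background quantities, including $\dot{\bar W}/\bar W$, are analytic in
$\bar\rho_m$, and $\dot F=O(\bar\rho_m)$. Solving for the time derivatives
gives
\be
\dot U+a^{-1}\mathsf A(\bar\rho_m,U)\,U_x=R(\bar\rho_m,U),\qquad
R(\bar\rho_m,0)=0,
\ee
with $\mathsf A$ and $R$ analytic near the origin. The matrix $\mathsf A$ has
only an $(\omega,V)$ block, whose off-diagonal entries are positive there. Hence
$\mathsf S={\rm diag}(\mathsf A_{21},\mathsf A_{12},1,1)$ is a positive
symmetrizer.

At $\bar\rho_m=0$ we have $s=-\mu=-3FH_*^2$ and $L=H_*(3N^2-1)/2$. It follows
that $R(0,U)$ depends only on $V$ and $\upsilon$, with components
\be
\label{R0}
R_\omega,\,R_\beta=O(|\upsilon|+V^2),\quad
R_V=-\big[(1-3c_*^2)H_*+O(|\upsilon|+V^2)\big]V,\quad
R_\upsilon=\tfrac32H_*(1-e^{2\upsilon}).
\ee
Let $\|\cdot\|$ denote the $\mathsf H^2$ norm. For small $U$, the remainder
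$R(\bar\rho_m,U)-R(0,U)$ has norm at most $C\bar\rho_m\|U\|$.

Assume that $\|U\|\leq\delta$ on $[t_0,t_1)$, with $\delta$ small and fixed, so
that $|U|+|U_x|\leq C\delta$. The constants below do not depend on $t_1$. By
(\ref{R0}), at each $x$ the functions $V$ and $\upsilon$ obey damped equations
with sources $O(a^{-1}+\bar\rho_m)$. These sources decay exponentially. Hence,
for some $\lambda>0$,
\be
\label{decay}
|V|+|\upsilon|+a^{-1}+\bar\rho_m\leq Ce^{-\lambda(t-t_0)} .
\ee
The same bound then holds for $|\dot U|$ and $|\dot{\mathsf S}|$.

Now define
$\|U\|_{\mathsf S}^2=\sum_{i\leq2}\int\partial_x^iU\cdot
\mathsf S\,\partial_x^iU\,dx$, and perform the standard energy estimate. The
transport terms carry a factor $a^{-1}$. The linear damping of $V$ contributes
with a negative sign, because $\mathsf S$ is diagonal. The other terms of
(\ref{R0}) have norm at most $C\|\upsilon\|+C\sup|V|\,\|V\|$. With
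(\ref{decay}) we find
\be
\frac{d}{dt}\|U\|_{\mathsf S}\leq Ce^{-\lambda(t-t_0)}\|U\|+C_1\|\upsilon\|,
\qquad
\frac{d}{dt}\|\upsilon\|\leq-2H_*\|\upsilon\|+C\bar\rho_m\|U\| ,
\ee
where the second inequality follows from the equation for $\upsilon$ alone.

Thus $\mathcal N=\|U\|_{\mathsf S}+C_1\|\upsilon\|/(2H_*)$ satisfies
$\dot{\mathcal N}\leq Ce^{-\lambda(t-t_0)}\mathcal N$, and so
$\|U(t)\|\leq C\|U(t_0)\|$. For small enough data this is below $\delta/2$,
which improves the assumed bound. The solution therefore continues for all
times, and (\ref{decay}) holds throughout. Finally, $\theta_\perp=H/N$ and
$\theta_\parallel=L/N$ tend to $H_*$. This proves Result \ref{R5}.

\end{document}
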